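\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notn}[equation]{Notation}
\newtheorem{exmp}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\e}{\mathsf{e}}
\newcommand{\et}{\tilde{\mathsf{e}}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\abar}{\overline{\mathsf{a}}}
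\newcommand{\mbar}{\overline{\mathsf{m}}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\gsum}{\sideset{}{'}\sum}

\title{Serre characteristics of moduli spaces of stable maps to projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the fixed genus formula of Kannan and Song for $S_n$-equivariant Serre characteristics from $\Mbar_{g,n}$ to the Kontsevich space $\Mbar_{g,n}(\P^r,d)$. The contribution of a genus $h$ vertex is explicit up to a polynomial in the degree variable, which has degree at most $2h-2$ and satisfies a functional equation. In genus $g$, all degrees are therefore determined by moduli of curves and by maps of degree less than $g$. In genus two this gives a closed formula for all $n$, $r$ and $d$. We also show that, for $\ell$-adic Euler characteristics, moduli of curves alone suffice exactly when $g\le 2$ or $d\le 1$. In every other case modular forms of level two appear.
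\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The boundary of a moduli space of stable curves or maps is assembled from smaller moduli spaces along graphs. For stable curves the strata are finite quotients of products, and Kannan and Song turn this into a finite formula in each genus \cite[Theorem A]{KS2}. For stable maps the strata are fibre products over evaluation maps, which are far from being fibrations. Kannan and Song avoid this difficulty by passing to the torus-fixed locus \cite[Theorem C]{KS2}, and so obtain only the topological Euler characteristic of the whole space.

In this paper we treat the whole space $\Mbar_{g,n}(\P^r,d)$, in every genus, at the level of mixed Hodge structures. The case $r=0$ is the fixed genus formula of \cite{KS2}.

\subsection{Calculations and applications}
Write $\e(X)=\sum_i(-1)^i[H^i_c(X;\QQ)]\in K_0(\mathsf{MHS})$ for the Serre characteristic, and $\e^{S_n}(X)$ for its equivariant version, expanded in the power sums $p_k$. Let $\LL=\e(\mathbb A^1)$. The ring $K_0(\mathsf{MHS})$ is free over $\Z[\LL^{\pm1}]$, so it embeds in $R:=K_0(\mathsf{MHS})\otimes_{\Z[\LL^{\pm1}]}\QQ(\LL)$. Fix $r\geq 0$. We study the series
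\[
\mbar_g:=\sum_{n,d}\e^{S_n}(\Mbar_{g,n}(\P^r,d))\,z^d\in R[\![z,p_1,p_2,\ldots]\!].
\]
As in \cite{KS2}, put $\sa_g=\sum_n\e^{S_n}(\M_{g,n})$ and $\abar_g=\sum_n\e^{S_n}(\Mbar_{g,n})$. Unstable terms are omitted from all three sums.

\begin{notn}\leavevmode
\begin{itemize}
\item The Adams operation $\psi_k$ acts on $R$ in the usual way, and sends $p_j,z,t$ to $p_{jk},z^k,t^k$. The plethysm $F\circ F_1$ substitutes $\psi_k(F_1)$ for each $p_k$ in $F$.
\item For a partition $\mu$, let $\psi_\mu(F)=\prod_k\psi_k(F)$ and $\overline\partial_\mu=\prod_k k\,\partial/\partial p_k$, where $k$ runs over the parts of $\mu$. We write $F'=\partial F/\partial p_1$ and $\dot F=\partial F/\partial p_2$.
\item Let $u=\LL^{r+1}$ and $\sP=\e(\P^r)$, and let $\mathsf{Gr}$ be the class of the Grassmannian of lines in $\P^r$. Let $\mathsf f=\sum_{n\ge0}\e^{S_n}(\operatorname{Conf}_n\P^1)$.
\item Let $\rho=(p_1+z)/(1-z)$. Its plethystic inverse is $\sigma=(1-z)p_1-z$.
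\item For $h\geq1$, let $\mathsf j_h=[z^{2h-1}](\sa_h\circ\rho)/\e(\P^{h-1})$. This is the generating function of the universal Jacobians over the spaces $\M_{h,n}$; compare \cite[Proposition E]{KS3}.
\end{itemize}
\end{notn}

\subsubsection{Fixed genus formula}
We use the constants $K(\Theta_0,\ldots,\Theta_g)$ of \cite{KS2}, which are defined as follows. Let $G$ be the barycentric subdivision of a stable graph of genus $g\ge 2$ without legs, the new vertices having weight zero. An automorphism $\tau$ of $G$ has a type $(\Theta_0,\ldots,\Theta_g)$, where each $\Theta_h$ maps partitions to partitions. The partition $\Theta_h(\mu)$ has one part $k$ for each orbit of $k$ vertices of weight $h$ such that $\tau^k$ has cycle type $\mu$ on the half-edges at one of them. Then $K(\Theta_0,\ldots,\Theta_g)$ is the sum, over the finitely many $G$, of the proportion of elements of $\Aut(G)$ of that type.

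\begin{mainthm}\label{thm:A}
There is a unique sequence of polynomials $\mathsf s_h(z)\in R[\![p_1,p_2,\ldots]\!][z]$, for $h\geq1$, which satisfy
\begin{equation}\label{eq:FE}
\mathsf s_h(z)=(uz^2)^{h-1}\,\mathsf s_h\!\left(\frac1{uz}\right)
\end{equation}
and have the following property. Set
\begin{equation}\label{eq:v}
\sv_0=\sP\sa_0+\frac{\mathsf{Gr}\,z}{1-uz}\,\mathsf f,\qquad
\sv_h=\left(\mathsf s_h+\frac{\sP z^h\,\mathsf j_h}{(1-z)(1-uz)}\right)\circ\sigma\quad(h\geq1),
\end{equation}
let $\sT$ be the plethystic inverse of $p_1-\sv_0'/\sP$, and set
\[
\sw_0^{11}=\frac1{\sP-\sv_0''},\qquad
\sw_0^{2}=\frac{\sP+2\dot\sv_0}{\psi_2(\sP-\sv_0'')},\qquad
\sw_h^\mu=\overline\partial_\mu\sv_h\quad\text{if }2h-2+|\mu|>0 .
\]
Then $\sT=p_1+\mbar_0'/\sP$, and for every $g\geq2$ we have
\begin{equation}\label{eq:fixed}
\mbar_g=\left(\sum_{\Theta_0,\ldots,\Theta_g}K(\Theta_0,\ldots,\Theta_g)\prod_{h=0}^g\prod_\mu\psi_{\Theta_h(\mu)}(\sw_h^\mu)\right)\circ\sT .
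\end{equation}
In genus one, with $\varphi$ denoting Euler's function,
\begin{equation}\label{eq:one}
\mbar_1=\left(\sv_1-\frac12\sum_{k\geq1}\frac{\varphi(k)}k\log\bigl(1-\psi_k(\sv_0''/\sP)\bigr)+\frac{(\sP+2\dot\sv_0)^2}{4\psi_2(\sP-\sv_0'')}-\frac{\sP^2}{4\psi_2\sP}\right)\circ\sT .
\end{equation}
When $r=0$, we have $\sv_h=\sa_h$ for all $h$.
\end{mainthm}

\begin{rem}
Both formulas have the shape $\mbar_g=(\sv_g+\sB_g)\circ\sT$, where $\sB_g$ involves only $\sv_0,\ldots,\sv_{g-1}$. They can therefore always be solved for power series $\mathsf s_g$. The substance of the theorem is that the solutions are polynomials satisfying \eqref{eq:FE}. Such a polynomial has degree at most $2g-2$ and is determined by its residue modulo $z^g$, which is
\begin{equation}\label{eq:solve}
\mathsf s_g\equiv\bigl(\mbar_g\circ(p_1-\sv_0'/\sP)-\sB_g\bigr)\circ\rho\pmod{z^g}.
\end{equation}
\end{rem}

\subsubsection{All-genus formula}
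The same vertex series enter a formula with no graph sums. For $r=0$ it is the formula of Getzler and Kapranov \cite[Theorem 8.13]{GK}. Let $\Exp(F)=\exp(\sum_{k\ge1}\psi_k(F)/k)$.

\begin{mainthm}\label{thm:B}
With $\sv_h$ as in Theorem \ref{thm:A}, we have
\[
\Exp\Bigl(\sum_{g\geq0}\mbar_gt^{g-1}\Bigr)=\exp(\Delta)\Exp\Bigl(\sum_{h\geq0}\sv_ht^{h-1}\Bigr),\qquad
\Delta=\sum_{k\geq1}t^k\left(\frac{k}{2\psi_k\sP}\frac{\partial^2}{\partial p_k^2}+\frac{\psi_k\sP}{\psi_{2k}\sP}\frac{\partial}{\partial p_{2k}}\right).
\]
\end{mainthm}

\subsubsection{Reduction to low degree}
Maps of degree at most one are easy to describe:
\begin{equation}\label{eq:low}
\mbar_g\equiv\sP\,\abar_g+z\,\mathsf{Gr}\cdot[t^g]\,\Bigl(\mathsf f\circ\Bigl(p_1+\sum_{h\geq0}\abar_h'\,t^h\Bigr)\Bigr)\pmod{z^2}.
\end{equation}
Combining this with \eqref{eq:solve} gives the following.

\begin{maincor}\label{cor:C}
For all $n$, $r$ and $d$, the class $\e^{S_n}(\Mbar_{g,n}(\P^r,d))$ is explicitly determined by $\sa_0,\ldots,\sa_g$ and the classes $\e^{S_m}(\Mbar_{h,m}(\P^k,d'))$ with
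\[
m\geq 0,\qquad 3\le h\le g,\qquad 2\le d'\le h-1,\qquad 1\le k\le d'.
\]
In particular, $\mbar_2$ is given by a closed formula in $\sa_0$, $\sa_1$ and $\sa_2$.
\end{maincor}

\begin{exmp}
We spell out genus two. Put $c_1=\sw_0^{11}$, $c_2=\sw_0^2$ and $b=\sw_1^1+\frac12(\sw_0^{111}c_1+\sw_0^{21}c_2)$. The six stable graphs with at least one edge contribute
\begin{align*}
\sB_2={}&\tfrac12\bigl(\sw_1^{11}c_1+\sw_1^2c_2+b^2c_1+\psi_2(b)c_2\bigr)\\
&+\tfrac18\bigl(\sw_0^{1111}c_1^2+2\sw_0^{211}c_1c_2+\sw_0^{22}(c_2^2+2\psi_2c_1)+2\sw_0^4\,\psi_2c_2\bigr)\\
&+\tfrac1{12}\bigl((\sw_0^{111})^2c_1^3+3(\sw_0^{21})^2c_1\psi_2c_1+2(\sw_0^3)^2\psi_3c_1\bigr)\\
&+\tfrac1{12}\bigl(\psi_2(\sw_0^{111})(c_2^3+3c_2\psi_2c_1)+2\psi_2(\sw_0^3)\psi_3c_2\bigr).
\end{align*}
Here $\mathsf s_1$ is constant in $z$, and $\mathsf s_2=\mathsf s_{2,0}(1+uz^2)+\mathsf s_{2,1}z$. The three series $\mathsf s_1,\mathsf s_{2,0},\mathsf s_{2,1}$ are read off by substituting \eqref{eq:low} in \eqref{eq:solve}.

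As a check, take $r=1$ and $n=0$ and pass to topological Euler characteristics. The formulas give $4z+17z^2+55z^3+\cdots$ in genus one and $12+30z+154z^2+645z^3+\cdots$ in genus two. The values $55$ and $645$ agree with \cite[Table 1]{KS2}, where they are found by torus localization.
\end{exmp}

\subsubsection{When moduli of curves suffice}
One would like to dispense with the low degree input in Corollary \ref{cor:C}, and use only the series $\sa_h$ in every genus. We show that this is impossible, using Galois representations.

Fix an odd prime $\ell$, and let $\e_\ell$ be the compactly supported Euler characteristic in the Grothendieck ring of $\overline\QQ_\ell$-representations of $G_\QQ=\operatorname{Gal}(\overline\QQ/\QQ)$. The results above hold for $\e_\ell$, with the same proofs. Let $R_{\mathrm{curv}}$ be the $\QQ(\LL)$-algebra generated by the coefficients of the $\ell$-adic series $\psi_k(\sa_h)$, for all $k$ and $h$.

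\begin{mainthm}\label{thm:D}
For $r\geq1$ and $g,d\ge 0$, the following are equivalent.
\begin{enumerate}
\item Either $g\le2$ or $d\le1$.
\item For every $n$, the coefficients of $\e_\ell^{S_n}(\Mbar_{g,n}(\P^r,d))$ lie in $R_{\mathrm{curv}}$.
\item For every $n$, the class $\e_\ell(\Mbar_{g,n}(\P^r,d))$ is a combination of representations unramified at $2$.
\end{enumerate}
More precisely, suppose $g\geq3$ and $d\geq2$. For each newform $\theta$ on $\Gamma_0(2)$ of sufficiently large weight, there is an $n$ such that a Tate twist of the Galois representation of $\theta$ has nonzero multiplicity in $\e_\ell(\Mbar_{g,n}(\P^r,d))$.
\end{mainthm}

\subsection{Calculation techniques}
The idea is easiest to see in terms of point counts. At a node, a stable map satisfies a condition $f(x)=f(x')$. We write its indicator function as the mean value $1/\sP$ plus a function of mean zero. The constant term disconnects the node, which produces graph sums of the same shape as those for $\Mbar_{g,n}$. The terms of mean zero are collected in the series $\sv_h$.

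The function of mean zero, lifted to $\mathbb A^{r+1}\times\mathbb A^{r+1}$ and extended by zero, is its own Fourier transform. Serre duality therefore exchanges complementary multidegrees. Negative degrees contribute nothing, so neither do large ones. We carry this out without finite fields, by expressing the function through linear subspaces.

\subsection{Related work}

\subsubsection{Stable maps}
Getzler and Pandharipande computed $\mbar_0$ \cite{GP}. In positive genus, Kannan and Song computed topological Euler characteristics \cite{KS1,KS2}, and the plethysm with $p_1+\mbar_0'/\sP$ appears in \cite{KS1}.

The closest earlier work is \cite{KS3}, on the open locus $\M_{g,n}(\P^r,d)$ of maps with smooth domain. There Kannan and Song prove that its generating function becomes rational once base points are allowed, and they determine it for $g\le2$. They present this as a first step towards the Serre characteristic of the compactification. Our use of base points and of the universal Jacobian follows that paper. The new ingredient is the treatment of the boundary.

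\subsubsection{Graph sums}
The grafting of trees and chains in \S\ref{sec:graft} is that of \cite{KS2}, with weights on the edges. For $r=0$, formula \eqref{eq:one} is due to Getzler \cite{Get} and Petersen \cite{Pet1}. In \S\ref{sec:modular} we order strata by the number of edges that can carry chains, a device also used for large $n$ asymptotics \cite{Cot}.

\subsubsection{Zeta functions and modular forms}
Equation \eqref{eq:FE} is modelled on the functional equation of the zeta function of a curve, in its two-variable \cite{Pel}, singular \cite{Sto} and motivic \cite{Kap} forms. The absence of poles in the boundary terms is analogous to the holomorphy of ramified $L$-functions in Tate's thesis. Cusp forms of higher level occur in spaces of twisted stable maps to classifying stacks \cite{Pet2}. In Theorem \ref{thm:D} the target carries no such level structure.

\subsection{Future directions}
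Theorem \ref{thm:D} shows that the bound $d'\le h-1$ in Corollary \ref{cor:C} is sharp for $h=3$. We do not know whether it is sharp for every $h$. We prove Theorem \ref{thm:D} only in the $\ell$-adic realization. It would also be interesting to extend \eqref{eq:FE} to Grassmannian targets.

\subsection{Outline of the paper}
Section \ref{sec:twisted} sets up Serre characteristics twisted by an automorphism. In \S\ref{sec:vertex} we define $\sv_h$ geometrically and prove the graph sum formulas. In \S\ref{sec:duality} we prove the functional equation, which completes Theorems \ref{thm:A} and \ref{thm:B}. Corollary \ref{cor:C} is proved in \S\ref{sec:low} and Theorem \ref{thm:D} in \S\ref{sec:modular}.

\section{Twisted Serre characteristics}\label{sec:twisted}

\subsection{Traces of automorphisms}
By a stack we mean a separated Deligne--Mumford stack of finite type over $\QQ$, which we usually describe by its complex points. Let $\mathsf M$ be either the category of rational mixed Hodge structures with scalars extended to $\overline\QQ$, or the category of $\overline\QQ_\ell$-representations of $G_\QQ$. Fix embeddings of $\overline\QQ$ in $\CC$ and $\overline\QQ_\ell$. We compute in $K_0(\mathsf M)\otimes_{\Z[\LL^{\pm1}]}\overline\QQ(\LL)$, which contains $R$ or its $\ell$-adic analogue, and we extend $\psi_k$ linearly over $\overline\QQ$.

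If $\tau$ belongs to a finite group acting on a stack $X$, set
\[
\e(X,\tau):=\sum_i\sum_{\zeta}(-1)^i\,\zeta\,[H^i_c(X)^{\tau=\zeta}],
\]
where $\zeta$ runs over the roots of unity. For a permutation $\tau$, let $p_\tau$ be the power sum indexed by its cycle type.

\begin{lem}\label{lem:rules}\leavevmode
\begin{enumerate}
\item If $\tau$ permutes the strata of a finite stratification, then $\e(X,\tau)$ is the sum of the contributions of the invariant strata. It is preserved by equivariant morphisms which are bijective on isomorphism classes of complex points.
\item It is multiplicative on products. If $\tau$ permutes the factors of $X^k$ cyclically, then $\e(X^k,\tau)=\psi_k\,\e(X,\tau^k)$.
\item If a finite group $N^+$ acts on $X$, the subgroup $N$ is normal, and $\tau\in N^+/N$, then $\e(X/N,\tau)=|N|^{-1}\sum_{\tau^+\mapsto\tau}\e(X,\tau^+)$. Moreover $\e^{S_n}(X)=\frac1{n!}\sum_{\tau\in S_n}\e(X,\tau)p_\tau$.
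\item Let $\pi:X\to Y$ be equivariant. If each $R^i\pi_!$ is the constant sheaf $H^i_c(F)$, with $\tau$ acting through an action on $F$, then $\e(X,\tau)=\e(Y,\tau)\e(F,\tau)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the excision sequence, because a bijective morphism in characteristic zero is piecewise an isomorphism of coarse spaces. Part (2) is the K\"unneth formula, together with the description of $\psi_k$ as the trace of a $k$-cycle on the $k$th tensor power. Part (3) is character theory. Part (4) follows from the Leray spectral sequence, which respects mixed Hodge structures \cite{Sai}.
\end{proof}

Part (4) applies to vector bundles and to \'etale locally trivial projective bundles, with the trivial action on $F$. It also applies to torsors under a torus $\Gm^H$ whose factors are permuted by $\tau$. In that case $\e(\Gm^H,\tau)$ is a product of factors $\LL^k-1$, so it is invertible.

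\subsection{Graph preliminaries}
A \emph{graph} $\Gamma$ has a set $V$ of vertices, a set $H$ of half-edges paired into a set $E$ of edges, and a separate set of unlabelled legs. A vertex $v$ has $m_v$ half-edges, $n_v$ legs, a genus $g_v\geq0$ and a degree $d_v\in\Z$. The degree of $\Gamma$ is $d=\sum d_v$. If $\Gamma$ is connected, its genus is $g=\sum g_v+|E|-|V|+1$. We call $\Gamma$ \emph{stable} if all $d_v\geq0$, and $2g_v-2+m_v+n_v>0$ whenever $d_v=0$.

Automorphisms may permute legs, and $p_\tau$ refers to the action of $\tau$ on the legs. We abbreviate
\[
\gsum_{(\Gamma,\tau)}:=\sum_{[\Gamma]}\frac1{|\Aut\Gamma|}\sum_{\tau\in\Aut\Gamma}.
\]
This is the sum over the groupoid of pairs $(\Gamma,\tau)$, each weighted by the inverse order of its automorphism group. It can therefore be evaluated fibre by fibre along any functor.

We use two elementary counting rules. First, to give $k$ objects permuted cyclically by $\tau$, one of them distinguished, is to give a single object with an automorphism $\tau^k$. If no object is distinguished, the weight is divided by $k$. Second, if $I$ is a set with a permutation of cycle type $\mu$, then
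\begin{equation}\label{eq:skew}
\overline\partial_\mu\,p_\tau=\sum_{\iota}p_{\tau|\{\text{legs}\}\smallsetminus\iota(I)},
\end{equation}
where $\iota$ runs over the equivariant injections of $I$ into the set of legs.

\section{Graph stratifications and the vertex series}\label{sec:vertex}

\subsection{The centered characteristic}
For a stable graph $\Gamma$ and $S\subset E$, let
\[
\M_{\Gamma,S}\subset\prod_{v\in V}\M_{g_v,m_v+n_v}(\P^r,d_v)
\]
be the locus where the two evaluation maps agree at each edge of $S$. The stable maps with dual graph $\Gamma$ are the bijective image of $(\M_{\Gamma,E}\times\{\text{labellings of the legs}\})/\Aut\Gamma$. Lemma \ref{lem:rules} gives
\begin{equation}\label{eq:strat}
\mbar_g=\gsum_{(\Gamma,\tau)}z^dp_\tau\,\e(\M_{\Gamma,E},\tau),
\end{equation}
where $\Gamma$ runs over connected stable graphs of genus $g$.

Let $o$ be a $\tau$-orbit of $k$ edges. We say that $o$ is \emph{flipped}, and put $\epsilon_o=-1$, if $\tau^k$ exchanges the two halves of each of its edges. Otherwise we put $\epsilon_o=1$. Define
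\begin{equation}\label{eq:gamma}
\gamma_o:=\frac{\LL^k-\epsilon_o}{u^k-\epsilon_o}=
\begin{cases}\psi_k(1/\sP)&\text{if }\epsilon_o=1,\\ \psi_k(\sP/\psi_2\sP)&\text{if }\epsilon_o=-1.\end{cases}
\end{equation}
From now on, sums over $S$ run over the $\tau$-invariant subsets of $E$.

\begin{defn}\label{def:v}
The \emph{centered characteristic} of $(\Gamma,\tau)$ and the \emph{vertex series} of genus $g$ are
\[
\et(\Gamma,\tau):=\sum_S\ \prod_{o\not\subset S}(-\gamma_o)\cdot\e(\M_{\Gamma,S},\tau),\qquad
\sv_g:=\gsum_{(\Gamma,\tau)}z^dp_\tau\,\et(\Gamma,\tau).
\]
The last sum is over connected stable graphs of genus $g$.
\end{defn}

We take this as the definition of $\sv_g$, and will prove \eqref{eq:v}. If $r=0$, then $\gamma_o=1$ and $\M_{\Gamma,S}$ does not depend on $S$. In that case every graph with an edge contributes zero, so $\sv_g=\sa_g$.

\begin{lem}\label{lem:leaf}
If $\Gamma$ is connected and has a vertex with $m_v=1$, then $\et(\Gamma,\tau)=0$. Consequently $\sv_0$ is given by \eqref{eq:v}.
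\end{lem}

\begin{proof}
Let $o$ be the orbit of the edge at $v$, and let $k=|o|$. It suffices to prove that $\e(\M_{\Gamma,S\cup o},\tau)=\gamma_o\,\e(\M_{\Gamma,S},\tau)$ whenever $o\not\subset S$. Let $X$ be the factor indexed by $v$. Evaluation at the half-edge is a $GL_{r+1}$-equivariant map $X\to\P^r$, invariant under permutations of the legs. It is therefore a fibration with constant direct images. Call its fibre $F$.

If $o$ is not flipped, the orbit of $v$ has $k$ elements and does not contain the neighbour of $v$. Forgetting these $k$ factors maps $\M_{\Gamma,S\cup o}$ and $\M_{\Gamma,S}$ to the same stack, with fibres $F^k$ and $X^k$. The two characteristics thus differ by the factor $1/\psi_k\sP$.

If $o$ is flipped, then $\Gamma$ consists of two vertices exchanged by $\tau$ and one edge. The two stacks have the same fibre $F^2$ over $\P^r$ and $\P^r\times\P^r$ respectively, and the factor is $\sP/\psi_2\sP$.

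A tree with an edge has a leaf, so $\sv_0=\sum\e^{S_n}(\M_{0,n}(\P^r,d))z^d$. This series is computed in \cite{GP}. For $d\geq1$, the space of degree $d$ maps $\P^1\to\P^r$ has class $\sP(u-\LL)u^{d-1}$. One multiplies by $\mathsf f$ and divides by $\e(PGL_2)=\LL^3-\LL$. Since $\sP(u-\LL)/(\LL^3-\LL)=\mathsf{Gr}$, we obtain \eqref{eq:v}.
\end{proof}

\subsection{Gluing}
Let $\Gamma|S$ be the graph obtained by cutting each edge outside $S$ into two legs. Inclusion--exclusion over the orbits of edges inverts Definition \ref{def:v}:
\begin{equation}\label{eq:mobius}
\e(\M_{\Gamma,E},\tau)=\sum_S\ \prod_{o\not\subset S}\gamma_o\cdot\et(\Gamma|S,\tau).
\end{equation}
By Lemma \ref{lem:rules}(2) and \eqref{eq:gamma}, the quantity $z^dp_\tau\et$ is a product over the $\tau$-orbits of connected components. An orbit of $k$ components contributes $\psi_k$ of the same quantity for one component with the automorphism $\tau^k$.

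\begin{prop}\label{prop:glue}
The series of Definition \ref{def:v} satisfy the identity of Theorem \ref{thm:B}. Moreover,
\begin{equation}\label{eq:graphsum}
\mbar_g=\gsum_{(G,\tau)}\ \prod_o\gamma_o\ \prod_{[v]}\psi_{k_v}\bigl(\overline\partial_{\mu_v}\sv_{g_v}\bigr).
\end{equation}
Here $G$ runs over all connected graphs of genus $g$ with vertex genera, but with no legs, degrees or stability condition. The last product is over orbits of vertices, $k_v$ is the size of the orbit, and $\mu_v$ is the cycle type of $\tau^{k_v}$ on the half-edges at $v$.
\end{prop}

\begin{proof}
Substituting \eqref{eq:mobius} in \eqref{eq:strat} expresses $\mbar_g$ as a sum over triples $(\Gamma,S,\tau)$. Contracting the edges of $S$, and forgetting legs and degrees, sends such a triple to a pair $(G,\tau)$. An object of the fibre consists, for each orbit $[v]$, of a connected stable graph of genus $g_v$, an automorphism of it, and an equivariant injection of the half-edges at $v$ into its legs. By \eqref{eq:skew} and multiplicativity, the sum over the fibre is the summand in \eqref{eq:graphsum}.

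For Theorem \ref{thm:B}, allow disconnected graphs, and weight $\Gamma$ by $t^{\sum(g_v-1)+|E|}$. Give $t,p_k,z$ the weights $2,k,3$. Every nonempty stable graph has positive weight, there are finitely many of each weight, and $\Delta$ preserves weight. So all the sums converge.

By the first counting rule, the two series $\Exp(\cdots)$ are the sums of $\e(\M_{\Gamma,E},\tau)$ and of $\et(\Gamma,\tau)$ over all stable graphs. Applied to $p_\tau$, the operator $\frac k2\partial^2/\partial p_k^2$ chooses two orbits of $k$ legs and joins them equivariantly into an unflipped orbit of $k$ edges. The operator $\partial/\partial p_{2k}$ chooses an orbit of $2k$ legs and joins it, in the only possible way, into a flipped orbit of $k$ edges. Thus $\exp(\Delta)$ sums over all invariant partial matchings of the legs, with weight $t^{|o|}\gamma_o$ for each new orbit $o$. The identity is now \eqref{eq:mobius}.
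\end{proof}

Applying $\exp(-\Delta)$ shows in particular that $\sv_h$ has coefficients in $R$.

\subsection{Rational tails and caterpillars}\label{sec:graft}

\begin{prop}\label{prop:graft}
The series of Definition \ref{def:v} satisfy \eqref{eq:fixed}, \eqref{eq:one} and $\sT=p_1+\mbar_0'/\sP$.
\end{prop}

\begin{proof}
We resum \eqref{eq:graphsum}. Let $\mathsf U$ be the sum over trees of genus zero vertices hanging from a fixed root edge, including the weight $1/\sP$ of that edge. Attaching an orbit of $k$ such trees to a fixed vertex applies $k\,\partial/\partial p_k$ to its factor and multiplies by $\psi_k(\mathsf U)/k$. By Taylor's formula, attaching an arbitrary collection of trees composes the factor with $p_1+\mathsf U$. For an orbit of $k_v$ vertices, apply $\psi_{k_v}$ to this statement.

At the root vertex this gives $\mathsf U=(\sv_0'/\sP)\circ(p_1+\mathsf U)$, so $p_1+\mathsf U=\sT$. Differentiating \eqref{eq:graphsum} for $g=0$ with respect to $p_1$ selects a fixed vertex of a tree, so $\mbar_0'=\sP\mathsf U$. For $g\geq1$, we conclude that $\mbar_g$ is the composition with $\sT$ of the sum over graphs that have no univalent vertex of genus zero.

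If $g\geq2$, such a graph is a subdivision of a unique stable graph. The subdivisions of an edge fixed by $\tau$ contribute
\[
\frac1\sP\sum_{j\geq0}(\sv_0''/\sP)^j=\sw_0^{11}.
\]
A subdivision of an edge reversed by $\tau$ has an edge or a vertex at its centre, and $j$ exchanged pairs of vertices. These contribute
\[
\frac{\sP+2\dot\sv_0}{\psi_2\sP}\sum_{j\geq0}\psi_2(\sv_0''/\sP)^j=\sw_0^2 .
\]
An orbit of $k$ edges contributes $\psi_k$ of one of these series. Assign these factors to the barycentres, and collect automorphisms by type. This gives \eqref{eq:fixed}.

If $g=1$, the graph is a single vertex of genus one, or a cycle of length $m\geq1$ with $2m$ automorphisms. The rotations contribute $\sum_m\frac1{2m}\sum_{k\mid m}\varphi(k)\psi_k(\sv_0''/\sP)^{m/k}$, which is the logarithmic term in \eqref{eq:one}. A reflection has an edge or a vertex at each end of its axis, and $j$ exchanged pairs of vertices. The reflections therefore contribute
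\[
\frac{(\sP+2\dot\sv_0)^2}{4\psi_2\sP}\sum_{j\ge0}\psi_2(\sv_0''/\sP)^j,
\]
less the term $\sP^2/(4\psi_2\sP)$, which has no vertices.
\end{proof}

\section{Serre duality for the vertex series}\label{sec:duality}

Throughout this section, graphs are connected of genus $g\geq1$. Put $\kappa_v=2g_v-2+m_v$, so that $\sum_v\kappa_v=2g-2$. Call $\Gamma$ \emph{admissible} if no vertex has $m_v=1$, and $d_v\neq0$ whenever $\kappa_v+n_v=0$. Negative degrees are allowed. An admissible graph has $\kappa_v\geq0$ for all $v$, and it is stable exactly when all $d_v\geq0$.

\subsection{Base points}
Let $W=\CC^{r+1}$. For admissible $\Gamma$, let $\mathcal Q_{\Gamma,S}$ be the stack of triples $(C,L,s)$, where
\begin{itemize}
\item $C=\bigsqcup_vC_v$, and $C_v$ is a smooth curve of genus $g_v$ with distinct points indexed by the half-edges and legs at $v$;
\item $L$ is a line bundle of degree $d_v$ on $C_v$;
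\item $s\in H^0(C,L)\otimes W$ is nonzero on each $C_v$ and at each point $x_\eta$ with $\eta\in H$, and $[s(x_\eta)]=[s(x_{\eta'})]$ in $\P^r$ for all $\{\eta,\eta'\}\in S$.
\end{itemize}
The section may vanish at the legs. The stack is empty if some $d_v<0$. Set
\[
\mathsf q(\Gamma,\tau):=\sum_S\ \prod_{o\not\subset S}(-\gamma_o)\cdot\e(\mathcal Q_{\Gamma,S},\tau).
\]

\begin{lem}\label{lem:base}
We have $\displaystyle\sv_g\circ\rho=\gsum_{(\Gamma,\tau)}z^dp_\tau\,\mathsf q(\Gamma,\tau)$, where $\Gamma$ runs over admissible graphs of genus $g$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:leaf}, only stable admissible graphs contribute to $\sv_g$. We have
\[
p_k\circ\rho=\sum_{b\geq0}p_kz^{kb}+\sum_{b\geq1}z^{kb}.
\]
Hence $\sv_g\circ\rho$ is a sum over such graphs $\Gamma^+$ in which each leg is either marked, with a multiplicity $b\geq0$, or unmarked, with a multiplicity $b\geq1$. Form $\Gamma$ by adding the multiplicities to the degrees of their vertices and deleting the unmarked legs. This graph is stable and admissible, since a vertex which loses a leg gains degree.

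Now fix $\Gamma$, and stratify $\mathcal Q_{\Gamma,S}$ by the type of the divisor $B$ of zeros of $s$. The type records the multiplicities at the legs, and the multiset of remaining multiplicities on each $C_v$. Each type determines a decorated graph $\Gamma^+$ over $\Gamma$. This graph is stable: if all of a positive degree $d_v$ lies in $B$, then $v$ has a leg in $\Gamma^+$, and $\kappa_v\geq0$.

Let $N$ be the group permuting unmarked legs with the same vertex and multiplicity. Twisting $f^*\mathcal O(1)$ and its sections by $B$ gives a bijective morphism from $\M_{\Gamma^+,S}/N$ to the stratum. By Lemma \ref{lem:rules}(1) and (3), the sum of $\e(\M_{\Gamma^+,S},\tau^+)$ over the fibre above $(\Gamma,\tau)$ is $\e(\mathcal Q_{\Gamma,S},\tau)$. The edges and the weights $\gamma_o$ are the same for $\Gamma^+$ and $\Gamma$, so the lemma follows.
\end{proof}

\subsection{Graphs with edges}
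Let $\Gamma^\vee$ be the graph $\Gamma$ with each degree $d_v$ replaced by $\kappa_v-d_v$. This is an involution on admissible graphs, and it preserves automorphism groups. The next proposition is the key step.

\begin{prop}\label{prop:dual}
If $\Gamma$ is admissible, of degree $d$, and has at least one edge, then
\[
\mathsf q(\Gamma,\tau)=u^{d+1-g}\,\mathsf q(\Gamma^\vee,\tau).
\]
In particular, $\mathsf q(\Gamma,\tau)=0$ unless $0\le d_v\le\kappa_v$ for every $v$.
\end{prop}

We first rewrite $\mathsf q$ using only linear conditions on $s$. Let $\mathcal P_\Gamma$ be the stack of pairs $(C,L)$ as above, together with a trivialization of $L$ at $x_\eta$ for each $\eta\in H$. It is Deligne--Mumford. Indeed, every vertex has a half-edge, so $L$ has no scalar automorphisms. The only unstable curves are the two-pointed rational ones without legs, and these contribute a factor $B\mu_{|d_v|}$ because $d_v\neq0$. Let $\mathcal S_\Gamma\to\mathcal P_\Gamma$ parametrize in addition an \emph{arbitrary} section $s\in H^0(C,L)\otimes W$. It has values $s_\eta\in W$ for $\eta\in H$.

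For an edge $e=\{\eta,\eta'\}$, the subspaces of $\CC^e\cong\CC^2$ are of five \emph{types}: zero, the two coordinate axes, the other lines, and the whole plane. We call the other lines \emph{general}. They are parametrized by $\Gm$, on which the exchange of $\eta$ and $\eta'$ acts by inversion.

A \emph{state} $\alpha$ is a $\tau$-invariant choice of a type for each edge. In particular, axes do not occur on flipped orbits. Let $\mathcal A_\alpha$ be the variety of subspaces $A=\bigoplus_eA_e\subset\CC^H$ with these types, and let
\[
\mathcal S_{\Gamma,\alpha}\subset\mathcal S_\Gamma\times\mathcal A_\alpha
\]
be the locus where $(s_\eta)_{\eta\in H}\in A\otimes W$. Define $b(\alpha)=\prod_ob_o$, where for an orbit $o$ of $k$ edges
\[
\begin{array}{c|cccc}
\text{type}&\text{zero}&\text{axis}&\text{general line}&\text{plane}\\\hline
b_o&-u^k\gamma_o&\gamma_o&1&-\gamma_o
\end{array}
\]

\begin{lem}\label{lem:linear}
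We have $\sum_\alpha b(\alpha)\,\e(\mathcal S_{\Gamma,\alpha},\tau)=\e(\Gm^H,\tau)\,\mathsf q(\Gamma,\tau)$.
\end{lem}

\begin{proof}
Let $J_e\subset\CC^e$ be the smallest subspace with $(s_\eta,s_{\eta'})\in J_e\otimes W$. Stratify $\mathcal S_\Gamma$ by the types of the $J_e$. Over a stratum, the fibre of $\mathcal S_{\Gamma,\alpha}$ is the product over $e$ of the spaces of subspaces $A_e\supset J_e$ of the prescribed type. Each of these spaces is empty or a point, except when $J_e=0$ and $A_e$ is a general line. In that case it is $\Gm$, and an orbit of $k$ such factors has twisted characteristic $\LL^k-\epsilon_o$.

An invariant stratum is therefore counted on the left with a weight which is a product over the orbits $o$. The factor at $o$ is
\[
\begin{cases}
-\gamma_o&\text{if $J_e$ is the plane},\\
1-\gamma_o&\text{if $J_e$ is a general line},\\
\gamma_o-\gamma_o=0&\text{if $J_e$ is an axis},\\
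-u^k\gamma_o+(1+\epsilon_o)\gamma_o+(\LL^k-\epsilon_o)-\gamma_o=0&\text{if }J_e=0,
\end{cases}
\]
where the last equality is \eqref{eq:gamma}. So only the locus where all $s_\eta\neq0$ contributes. Since every vertex has a half-edge, this locus is a $\Gm^H$-torsor over $\mathcal Q_{\Gamma,\varnothing}$.

On this locus, $J_e$ is a general line exactly when $[s_\eta]=[s_{\eta'}]$. The definition of $\mathsf q$ also weights an orbit by $1-\gamma_o$ where this equality holds and by $-\gamma_o$ where it fails.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dual}]
Let $D=\sum_{\eta\in H}x_\eta$ and $L^\vee=\omega_C(D)\otimes L^{-1}$. The residue at $x_\eta$ makes the fibres of $L$ and $L^\vee$ dual, so a trivialization of one gives a trivialization of the other. Let $A^\perp$ be the orthogonal complement of $A$ for the standard bilinear form on $\CC^H$. This operation exchanges zero with the plane, exchanges the two axes, and preserves general lines. It defines an involution $\alpha\mapsto\alpha^\vee$ on states, and a $\tau$-equivariant isomorphism
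\[
\mathcal P_\Gamma\times\mathcal A_\alpha\cong\mathcal P_{\Gamma^\vee}\times\mathcal A_{\alpha^\vee},\qquad(C,L,A)\mapsto(C,L^\vee,A^\perp).
\]

Let $\lambda(L,A)$ be the dimension of the space of sections of $L$ whose restriction to $D$ lies in $A$. Let $I\subset\CC^H$ be the image of $H^0(L)$. By Serre duality, the coboundary $\CC^H\to H^1(L(-D))$ is the transpose of the restriction $H^0(L^\vee)\to\CC^H$. The image of $H^0(L^\vee)$ is therefore $I^\perp$, and
\[
\lambda(L,A)=h^0(L)-\dim I+\dim(I\cap A),\qquad
\lambda(L^\vee,A^\perp)=h^1(L)+|H|-\dim(I+A).
\]
Since $\chi(L)=d+1-g+|E|$ and $|H|=2|E|$, we find
\[
\lambda(L,A)-\lambda(L^\vee,A^\perp)=d+1-g+\sum_e(\dim A_e-1).
\]
Stratify the common base by the value of $\lambda(L,A)$. Over each stratum, $\mathcal S_{\Gamma,\alpha}$ and $\mathcal S_{\Gamma^\vee,\alpha^\vee}$ are equivariant vector bundles of ranks $(r+1)\lambda(L,A)$ and $(r+1)\lambda(L^\vee,A^\perp)$. Hence
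\[
\e(\mathcal S_{\Gamma,\alpha},\tau)=u^{d+1-g}\,u^{\sum_e(\dim A_e-1)}\,\e(\mathcal S_{\Gamma^\vee,\alpha^\vee},\tau).
\]
The table shows that $b(\alpha)\,u^{\sum_e(\dim A_e-1)}=b(\alpha^\vee)$. Multiply by $b(\alpha)$, sum over $\alpha$, apply Lemma \ref{lem:linear} to both $\Gamma$ and $\Gamma^\vee$, and divide by $\e(\Gm^H,\tau)$.
\end{proof}

\subsection{Smooth curves and the functional equation}

\begin{prop}\label{prop:RR}
Write $\sv_g\circ\rho=\sum_d\mathsf r_{g,d}z^d$, with $\mathsf r_{g,d}=0$ for $d<0$. For all $d\geq g$,
\[
\mathsf r_{g,d}=u^{d+1-g}\,\mathsf r_{g,2g-2-d}+\frac{u^{d+1-g}-1}{\LL-1}\,\mathsf j_g .
\]
\end{prop}

\begin{proof}
We use Lemma \ref{lem:base}. By Proposition \ref{prop:dual}, the contribution of the graphs with edges satisfies the identity without its last term.

For the graph with one vertex, $n$ legs and no edges, $\mathcal Q_{\Gamma,\varnothing}$ maps to the rigidified universal Picard stack $\Pic^d_{g,n}$. Over the locus where $h^0(L)=a$, it is a projective bundle whose fibre has class $(u^a-1)/(\LL-1)$. On that locus $h^0(\omega_C\otimes L^{-1})=a-\chi$, where $\chi=d+1-g$, and
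\[
\frac{u^a-1}{\LL-1}=u^\chi\,\frac{u^{a-\chi}-1}{\LL-1}+\frac{u^\chi-1}{\LL-1}.
\]
Summing over $a$ and $n$ proves the identity with $\sum_n\e^{S_n}(\Pic^d_{g,n})$ in place of $\mathsf j_g$.

This last series is independent of $d\geq1$, as observed in \cite{KS3}. Indeed, for $2g-2+n>0$ the stacks $\Pic^d_{g,n}$ are torsors under one abelian scheme over $\M_{g,n}$, so their higher direct images are canonically isomorphic. For $(g,n)=(1,0)$, the coarse space is always the $j$-line. Taking $r=0$ and $d=2g-1$ in the identity shows that the series equals $\mathsf j_g$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
For $h\geq1$, define
\[
\mathsf s_h:=\sv_h\circ\rho-\frac{\sP z^h\,\mathsf j_h}{(1-z)(1-uz)}=\sv_h\circ\rho-\sum_{d\geq h}\frac{u^{d+1-h}-1}{\LL-1}\,\mathsf j_h\,z^d .
\]
Its coefficient of $z^d$ is $\mathsf r_{h,d}$ for $d<h$. By Proposition \ref{prop:RR}, it is $u^{d+1-h}\mathsf r_{h,2h-2-d}$ for $d\geq h$. So $\mathsf s_h$ is a polynomial satisfying \eqref{eq:FE}. Composing with $\sigma$ gives \eqref{eq:v} for $h\geq1$, and Lemma \ref{lem:leaf} gives it for $h=0$. The remaining formulas are Propositions \ref{prop:glue} and \ref{prop:graft}. Uniqueness follows by induction from $\mbar_g=(\sv_g+\sB_g)\circ\sT$.
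\end{proof}

\section{Maps of low degree}\label{sec:low}

\begin{proof}[Proof of Corollary \ref{cor:C}]
We first verify \eqref{eq:low}. In degree zero the moduli space is $\Mbar_{g,n}\times\P^r$. In degree one it is a Zariski locally trivial bundle over the Grassmannian of lines, with fibre $\Mbar_{g,n}(\P^1,1)$. A point of this fibre is a finite subset of $\P^1$, each of whose points carries either a marking or a stable curve attached at one point. This gives the plethysm in \eqref{eq:low}, with $t$ recording the genus. The series $\mathsf f$ is explicit, since $\operatorname{Conf}_n\P^1$ is a $PGL_2$-torsor over $\M_{0,n}$ for $n\geq3$. The series $\abar_h$ are determined by $\sa_0,\ldots,\sa_h$, by the case $r=0$ of \eqref{eq:graphsum}.

Suppose $\sv_0,\ldots,\sv_{h-1}$ are known. Then $\mbar_h$ modulo $z^h$ determines $\mathsf s_h$ by \eqref{eq:solve} and \eqref{eq:FE}, and hence determines $\sv_h$ and all of $\mbar_h$. Beyond \eqref{eq:low}, this requires only the degrees $2\le d'\le h-1$.

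Finally, the image of a stable map of degree $d'$ spans a linear space of dimension $k\le d'$. Stratifying by the span gives
\[
\e^{S_m}(\Mbar_{h,m}(\P^r,d'))=\sum_{k=1}^{d'}\e(\operatorname{Gr}(k+1,r+1))\,N_k,
\]
where $N_k$ is the class of the locus of maps which span $\P^k$. The cases $r=1,\ldots,d'$ determine the $N_k$, and hence all $r$.
\end{proof}

\section{Modular forms of level two}\label{sec:modular}

In this section $\e=\e_\ell$, and \emph{unramified} means unramified at $2$. We call a stack unramified if every irreducible constituent of its compactly supported cohomology is. This property passes to products and to finite quotients. If two of a stack, a closed substack and its complement have it, so does the third.

The stack $\Mbar_{h,m}$ is unramified, because it is smooth and proper over $\Z$ \cite{BE}. By induction on the boundary strata, so is $\M_{h,m}$. So are the fibre products of copies of its universal curve, punctured or not, since they are stratified by spaces $\M_{h,m'}$. This proves (2)$\Rightarrow$(3) in Theorem \ref{thm:D}. The implication (1)$\Rightarrow$(2) follows from \eqref{eq:low}, \eqref{eq:graphsum} and the proof of Corollary \ref{cor:C}.

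It remains to prove the last assertion of the theorem, which gives (3)$\Rightarrow$(1). Fix $g\geq3$, $d\geq2$ and $r\geq1$.

\subsection{Newforms}
Let $\theta$ be a newform of weight $k$ on $\Gamma_0(2)$. These exist for all large even $k$, because the new subspace has dimension $k/12+O(1)$. Let $\mathcal Y_0(2)$ be the stack of elliptic curves with a point of order two, and let $\mathbb V$ denote the local system $H^1$ of a family of elliptic curves. We use the following facts about the two-dimensional representation $V_\theta$.
\begin{itemize}
\item It is irreducible \cite{Rib}, and is a constituent of $H^1_c(\mathcal Y_0(2),\operatorname{Sym}^{k-2}\mathbb V)$ \cite{Del}.
\item Inertia at $2$ acts on it unipotently and nontrivially \cite{Car}.
\item Its two Hodge--Tate weights differ by $k-1$ \cite{Fal}.
\end{itemize}

\begin{lem}\label{lem:newform}
Let $M$ be a finite-dimensional representation of $G_\QQ$. If the weight of $\theta$ is sufficiently large, then no Tate twist of $V_\theta$ is a constituent of $M\otimes U$ for any unramified $U$.
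\end{lem}

\begin{proof}
Let $N\subset G_\QQ$ be the closed normal subgroup generated by inertia at $2$. It acts trivially on $U$ and on $\LL$. The restriction $V_\theta|_N$ is semisimple by Clifford's theorem, and its image contains a nontrivial unipotent element, so it is irreducible. If the conclusion fails for $\theta$, then $V_\theta|_N$ is one of the finitely many constituents of $M|_N$.

If $V_\theta|_N\cong V_{\theta'}|_N$, then $V_\theta$ and $V_{\theta'}$ differ by a character, by Schur's lemma. Hence $\operatorname{End}V_\theta\cong\operatorname{End}V_{\theta'}$, and the Hodge--Tate weights show that $\theta$ and $\theta'$ have the same weight. So the conclusion fails in only finitely many weights.
\end{proof}

Define a linear map $\Phi=\Phi_\theta:K_0(\mathsf M)\otimes\overline\QQ\to\CC$ by sending $V_\theta(-a)$ to $2^a$ for all $a\in\Z$, and every other irreducible to zero. It vanishes on unramified classes, and satisfies $\Phi(\LL\xi)=2\Phi(\xi)$.

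\subsection{Forgetting the markings}
Let $Z(x)=\sum_n\e(\Mbar_{g,n}(\P^r,d))x^n/n!$. We must show that $\Phi Z\neq0$. Let $Z^\circ$ be the same series for the locus of maps without contracted rational tails. Then $Z(x)=Z^\circ(x+\abar_0')$, where symmetric functions are specialized at $p_1=x$ and $p_2=p_3=\cdots=0$. This substitution is invertible over $\QQ[\LL]$, so it suffices to show that $\Phi Z^\circ\neq0$.

From now on, $\Gamma$ runs over the finitely many connected stable graphs of genus $g$ and degree $d$ without legs. Let $\mathcal C^j_\Gamma$ be the $j$th fibre power over $\M_{\Gamma,E}$ of the universal curve with its nodes removed, and set
\[
F_{\Gamma,\tau}(y)=\sum_{j\geq0}\e(\mathcal C_\Gamma^j,\tau)\frac{y^j}{j!}.
\]
Stratifying by diagonals shows that $F_{\Gamma,\tau}(\log(1+x))$ is the corresponding series for distinct points.

A map counted by $Z^\circ$ arises from its unmarked stabilization by placing markings at distinct smooth points and inserting chains of contracted, marked rational curves at nodes. The markings are labelled, so in a $\tau$-invariant stratum only edges preserved by $\tau$ carry chains. A reversed edge carries at most one component. Thus
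\begin{equation}\label{eq:Zcirc}
Z^\circ(x)=\gsum_{(\Gamma,\tau)}F_{\Gamma,\tau}(\log(1+x))\,\frac{(1+2\dot\sa_0)^{\operatorname{rev}(\tau)}}{(1-\sa_0'')^{\operatorname{fix}(\tau)}} .
\end{equation}
Here $\operatorname{fix}(\tau)$ counts the edges whose halves are both fixed, and $\operatorname{rev}(\tau)$ counts those whose halves are exchanged. Under our specialization,
\[
\sa_0''=\frac{(1+x)^{\LL-1}-1}{\LL-1},\qquad 2\dot\sa_0=\frac{(1+x)^{\LL+1}-1}{\LL+1}.
\]
At $\LL=2$, the first series is $x$ and the second is a polynomial.

\begin{lem}\label{lem:entire}
The series $\Phi F_{\Gamma,\tau}(y)$ is an entire function of $y$.
\end{lem}

\begin{proof}
The direct images of $\mathcal C^j_\Gamma\to\M_{\Gamma,E}$ are local systems of total rank $\beta^j$, where $\beta$ is the total Betti number of a fibre of $\mathcal C^1_\Gamma$. Decompose the coarse space of $\M_{\Gamma,E}$ into finitely many open cells, along each of which the stabilizer is constant. If there are $c$ cells, then $\dim H_c^*(\mathcal C_\Gamma^j)\le c\beta^j$. By weights, any constituent $V_\theta(-a)$ has $a\le j+\dim\M_{\Gamma,E}$. So $|\Phi\,\e(\mathcal C^j_\Gamma,\tau)|$ grows at most exponentially in $j$.
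\end{proof}

Put $x=\exp(y)-1$. Then $\Phi Z^\circ$ is a meromorphic function of $y$, and the term indexed by $(\Gamma,\tau)$ has a pole of order at most $\operatorname{fix}(\tau)$ at $y=\log2$. We will show that the poles of highest order do not cancel.

\subsection{Graphs with many edges}
Set $\delta_v=3g_v-3+m_v+2d_v$ and $\delta(\Gamma)=\sum_v\delta_v$. Then
\begin{equation}\label{eq:defect}
|E|=3g-3+2d-\delta(\Gamma).
\end{equation}
Suppose $\delta(\Gamma)\le8$. Then $\Gamma$ has edges, so all $m_v\geq1$ and all $\delta_v\geq0$. We have $\delta_v=0$ only if $(g_v,d_v,m_v)$ is $(0,0,3)$ or $(0,1,1)$.

Suppose in addition that some vertex has $(g_v,d_v,m_v)=(1,2,4)$. Then $\delta_v=8$, so every other vertex is a contracted trivalent rational curve or a line attached at one point. Partition the four half-edges at $v$ into \emph{blocks}, according to the connected components of the complement of the point $v$ in the geometric realization of $\Gamma$. Then $\M_{\Gamma,E}$ is a $(\P^{r-1})^{d-2}$-bundle over the locus in $\M_{1,4}(\P^r,2)$ where the map is constant on each block. We call $\Gamma$ \emph{special} if there are two blocks of size two.

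Special graphs exist for all $g\geq3$ and $d\geq2$. For $(g,d)=(3,2)$, take the vertex $v$ with two loops. To raise $d$ by one, subdivide an edge and attach a line to the new vertex. To raise $g$ by one, attach instead a contracted rational vertex with a loop.

\begin{lem}\label{lem:nonspecial}
There is a representation $M$ with the following property. If $\delta(\Gamma)\le8$ and $\Gamma$ is not special, then for all $j$, every constituent of $H_c^*(\mathcal C^j_\Gamma)$ is a constituent of $M\otimes U$ for some unramified $U$.
\end{lem}

\begin{proof}
It suffices to find $M$ for one graph at a time, and we may assume that $\M_{\Gamma,E}$ is nonempty. Decompose $\mathcal C_\Gamma^j$ according to the components on which the $j$ points lie. The moduli of a contracted component, with its points, form an unramified direct factor. A point on a noncontracted rational component only twists constituents by powers of $\LL$. We may discard both. If no vertex has both $g_v>0$ and $d_v>0$, what remains is independent of $j$, and we take its cohomology for $M$.

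Otherwise such a vertex has $d_v\geq2$ and $\delta_v\geq5$, so it is unique. Writing $m=m_v$, the possibilities are
\[
(g_v,d_v)=(1,2),\ m\le4;\qquad(g_v,d_v)=(1,3),\ m\le2;\qquad(g_v,d_v)=(2,2),\ m=1 .
\]
What remains is a fibre product $X^i\times_{(\P^r)^m}Y$. Here $X^i$ is the $i$th fibre power of the punctured universal curve over $\M_{g_v,m}(\P^r,d_v)$. The stack $Y$ records the other noncontracted components and the images of the nodes, and is independent of $j$.

First let $m\le3$. Then $GL_{r+1}$ has finitely many orbits $O$ on $(\P^r)^m$. Each has a rational point, whose stabilizer is connected because it is the unit group of an algebra. The direct images of $X^i$ are therefore constant on $O$, equal to the cohomology of the fibre over this point. We take $M=\bigoplus_OH^*_c(Y|_O)$. It remains to show that these fibres are unramified. A fibre parametrizes maps with prescribed values at $x_1,\ldots,x_m$, together with $i$ further points, which we carry along throughout.

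\emph{Degree two.} The map is the quotient by an involution $\iota$, followed by an embedding of $C/\iota$ as a line. The prescribed values dictate which pairs of the $x_a$ are conjugate under $\iota$. Once this holds, the embeddings with the prescribed values form a bundle with connected structure group, whose fibre has cohomology of Tate type.

In genus two, $\iota$ is unique, so the base of this bundle is $\M_{2,1}$. In genus one, $\iota$ is determined by the arbitrary point $\iota(x_1)$, so the choices of $\iota$ form the universal curve over $\M_{1,m}$. A given pair is conjugate along a section of this curve, and for $m\le3$ these sections are disjoint. So the base is a section, the complement of all the sections, or empty. In all cases the fibre is unramified.

\emph{Degree three.} Here $g_v=1$ and $m\le2$, so $H^0(L)\to\bigoplus_aL_{x_a}$ is surjective. Allow base points away from the $x_a$. The resulting stack is an affine bundle over a $\Gm^{m-1}$-torsor over $\Pic^3_{1,m}$. Since $\Pic^3_{1,m}$ is isomorphic to the universal curve, this stack is unramified.

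The locus with base divisor of degree one is a fibre of the degree two kind, with one more point. The base divisor cannot have degree two. The locus where it has degree three is empty or a symmetric cube of the punctured universal curve. These loci are unramified, and hence so is their complement.

Finally let $m=4$, and use the description by blocks. No block has three or more elements, since the map has degree two. As $\Gamma$ is not special, at most one pair is required to be conjugate. As in the degree two case, we obtain a bundle with fibre of Tate type over the universal curve on $\M_{1,4}$, or over a section of it. This is again unramified, with any number of further points.
\end{proof}

\begin{lem}\label{lem:special}
If $\Gamma$ is special, then $\Phi F_{\Gamma,1}(y)<0$ for all real $y>0$.
\end{lem}

\begin{proof}
Let $\mathcal Z\subset\M_{1,4}$ be the locus where $x_1+x_2\sim x_3+x_4$. Then $\M_{\Gamma,E}$ is an iterated bundle over $\mathcal Z$ with connected structure groups. Its fibre has class $\mathsf{Gr}\cdot(\LL^3-\LL)\cdot\e(\P^{r-1})^{d-2}$, which is positive at $\LL=2$. The fibrewise class of $\mathcal C^1_\Gamma$ is $c-\mathbb V$ for some $c\in\Z[\LL]$. So $\Phi F_{\Gamma,1}(y)$ is a positive multiple of
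\[
\sum_{j\geq0}\frac{(-y)^j}{j!}\,\Phi\,\e(\mathcal Z,\mathbb V^{\otimes j}).
\]

Take $x_1$ as the origin, so that $x_4=x_2-x_3$, and map $\mathcal Z$ to $\M_{1,2}$ by remembering $(C,0,x_3)$. The four points are distinct exactly when $x_2\notin\{0,x_3,2x_3\}$. This set has three elements unless $2x_3=0$, when it has two. Let $\mathcal E$ be the universal curve over $\M_{1,2}$. With coefficients in $\mathbb V^{\otimes j}$, we obtain
\[
\e(\mathcal Z)=\e(\mathcal E)-3\,\e(\M_{1,2})+\e(\mathcal Y_0(2)).
\]
The first two terms on the right are unramified, so $\Phi$ kills them.

For odd $j$ the last term vanishes, because the automorphism $-1$ acts on $\mathbb V^{\otimes j}$ by $-1$. For even $j$, the group $H^0_c$ is zero and $H^2_c$ is of Tate type. Hence
\[
\Phi\,\e(\mathcal Y_0(2),\mathbb V^{\otimes j})=-\Phi[H^1_c(\mathcal Y_0(2),\mathbb V^{\otimes j})]\le0 .
\]
The inequality is strict for $j=k-2$, where $k$ is the weight of $\theta$.
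\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $M$ be as in Lemma \ref{lem:nonspecial}, and let the weight of $\theta$ be large enough for Lemma \ref{lem:newform}. Then $\Phi F_{\Gamma,\tau}=0$ for every nonspecial $\Gamma$ with $\delta(\Gamma)\le8$ and every $\tau$.

Put $\nu=3g+2d-11$. If $\operatorname{fix}(\tau)\geq\nu$, then $\delta(\Gamma)\le8$ by \eqref{eq:defect}. A special graph has exactly $\nu$ edges, so for it $\operatorname{fix}(\tau)\geq\nu$ forces $\tau=1$. By \eqref{eq:Zcirc} and Lemmas \ref{lem:entire} and \ref{lem:special},
\[
\lim_{y\to\log2}\,(2-\exp y)^{\nu}\,\Phi Z^\circ(\exp(y)-1)=\sum_{\Gamma\text{ special}}\frac{\Phi F_{\Gamma,1}(\log2)}{|\Aut\Gamma|}<0 .
\]
Hence $\Phi Z^\circ\neq0$, and so $\Phi Z\neq0$. For some $n$, a Tate twist of $V_\theta$ therefore has nonzero multiplicity in $\e_\ell(\Mbar_{g,n}(\P^r,d))$. This representation is irreducible and ramified at $2$, so (3) fails.
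\end{proof}

\end{document}
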